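\documentclass[11pt, letterpaper,reqno]{amsart}

\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\usepackage{fullpage,amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}

\begin{document}
\title{On connected components with few colors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
How large a connected subgraph must an $r$-coloring of the edges of $K_n$ contain, if the subgraph may use $s$ of the colors? We prove that for large $n$ the answer has order
\[
\min\{2^s/r,\ s^2\log r/r,\ s/\sqrt r,\ 1\}\cdot n
\]
for all $r$ and $s$, except possibly when $s=(1+o(1))\log\log r$. Outside this window, this closes the logarithmic gap left by Alon, Buci\'c, Christoph and Krivelevich in a problem of Bollob\'as. The same answer holds for $k$-connected subgraphs. For a wide range of $s$, we also determine the order of the number of edges that such a subgraph can be guaranteed to have.
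\end{abstract}

\section{Introduction}

Erd\H{o}s and Rado observed that a graph or its complement is connected. Gy\'arf\'as \cite{Gy} extended this to $r\geq 2$ colors: every $r$-coloring of the edges of $K_n$ has a monochromatic component on at least $n/(r-1)$ vertices. Conlon and Tyomkyn \cite{CT} asked the corresponding question for edges. Luo \cite{Luo} proved that some monochromatic component has a fraction $1/(r^2-r+\frac54)$ of all the edges, and found the sharp fraction for $r=3$; the case $r=4$ is settled in \cite{CLT}. For a single color, then, both questions are understood to first order in $r$.

Bollob\'as asked what happens when several colors may be combined (see \cite{LMP}). For a set $\Gamma$ of colors, a \emph{$\Gamma$-component} is a connected component of the graph formed by the edges with colors in $\Gamma$. Let $f(n,r,s)$ be the largest integer such that every $r$-coloring of $K_n$ has a $\Gamma$-component with at least that many vertices, for some $\Gamma$ with $|\Gamma|\leq s$. Define $M(n,r,s)$ in the same way, counting edges. Thus $M(n,r,1)$ is the function studied in \cite{Luo}.

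Here even the order of magnitude has been unknown. Liu, Morris and Prince \cite{LMP} showed that $f(n,r,2)$ is asymptotic to $4n/(r+1)$ when $r+1$ is a power of two, and that a phase transition takes place at $s=\Theta(\sqrt r)$. Alon, Buci\'c, Christoph and Krivelevich \cite{ABCK} determined $f(n,r,s)$ for large $n$ up to a logarithmic factor, with more precise results in certain ranges. In this paper we remove that factor. All logarithms are to base $2$. Put
\[
F(r,s)=\min\left\{\frac{2^s}{r},\ \frac{s^2\log r}{r},\ \frac{s}{\sqrt r},\ 1\right\}.
\]

\begin{theorem}\label{thm:vertices}
Fix $\varepsilon>0$. Let $r\geq4$ and $1\leq s\leq r$, and let $n$ be sufficiently large in terms of $r$. If $s\leq\log\log r$ or $s\geq(1+\varepsilon)\log\log r$, then
\[
f(n,r,s)=\Theta_\varepsilon\big(F(r,s)\,n\big).
\]
For the remaining $s$, the upper bound still holds, and the lower bound holds up to a factor $O((\log\log r)^2)$.
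\end{theorem}

So each of the first $\log\log r$ colors doubles the size of the component that can be guaranteed. The growth then becomes quadratic in $s$, and from $s\approx\sqrt r/\log r$ on it is linear. Bollob\'as's question concerns $k$-connected subgraphs, and Corollary~\ref{cor:conn} gives the same answer for these. Our method also counts edges.

\begin{theorem}\label{thm:edges}
Fix $\varepsilon>0$. If $r\geq 4$, $(1+\varepsilon)\log\log r\leq s\leq r^{1/6}$, and $n$ is sufficiently large in terms of $r$, then
\[
M(n,r,s)=\Theta_\varepsilon\left(\frac{s^3\log r}{r^2}\,n^2\right).
\]
\end{theorem}

The contribution of this paper lies in the lower bounds. The upper bounds in Theorem~\ref{thm:vertices} come from standard blow-up constructions (see \cite{LMP,ABCK}), which we include for completeness. We claim no novelty for them, nor for those ranges of $s$ in which the results of \cite{LMP,ABCK} are already sharp. The key result is the following. It shows that the factor $\log r$, which a union bound produces for a random coloring, is present in every coloring.

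\begin{theorem}\label{thm:main}
There is $c>0$ such that for all sufficiently large $r$, all integers $1\leq q\leq r^{1/6}$ and $j\geq0$, and all $n\geq 4r$,
\[
f(n,r,3q+j)\geq c\,\frac{q^2\min\{2^j,\log r\}}{r}\,n,\qquad
M(n,r,3q+j)\geq c\,\frac{q^3\min\{2^j,\log r\}}{r^2}\,n^2.
\]
\end{theorem}

We prove Theorem~\ref{thm:main} in Section~\ref{sec:main}. Section~\ref{sec:all} treats larger $s$, which needs a further idea, and then gives the upper bounds and completes the proofs. The letter $c$ denotes a positive absolute constant whose value may change.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

The idea is easiest to see for a proper coloring of $K_N$ with $qN$ colors. The $q/2$ most popular colors contain a matching of linear size. Keep one end of each matching edge, and repeat on the complete graph spanned by these vertices with $q/4$ colors, then with $q/8$ colors, and so on. After $i$ rounds, each surviving vertex is connected to $2^i$ vertices of its own. The fraction of survivors is roughly squared in each round, as in Szemer\'edi's cube lemma \cite{Sz}. Because the numbers of colors decrease only geometrically, this fraction is still $2^{-O(2^i)}$. So we can continue until $2^i$ has order $\log(N/q)$, and then join $q$ survivors by a path.

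In a general coloring we use stars in place of matching edges. As in \cite{Luo}, only an average degree is needed to get started.

\begin{lemma}\label{lem:stars}
Every graph $G$ contains vertex-disjoint stars $S_1,S_2,\dots$, with $\delta_i\geq1$ leaves, and a partition $E(G)=E_1\cup E_2\cup\cdots$, such that every edge of $E_i$ meets $S_i$ and $|E_i|\leq\delta_i(\delta_i+1)$.
\end{lemma}
\begin{proof}
While edges remain, let $S_i$ consist of a vertex of maximum degree $\delta_i$ and its neighbors. Delete these $\delta_i+1$ vertices, and let $E_i$ be the set of edges deleted with them.
\end{proof}

The following bookkeeping will be used throughout. We maintain a set $\Gamma$ of colors and a set of vertices called \emph{roots}. Each root carries a \emph{load}, which is a set of vertices of its $\Gamma$-component, and the loads are pairwise disjoint. (When counting edges, a load is a set of edges of the $\Gamma$-component.) If $u$ and $v$ are roots, we may add the color of $uv$ to $\Gamma$, transfer the load of $u$ to $v$, and discard $u$. In particular, any $q$ loads can be placed in one component using $q-1$ further colors.

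\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $2^j\leq2\log r$. Put $D=qn/(4r)\geq1$. Let $w_*=D$ when counting vertices and $w_*=D^2$ when counting edges. We must find a component of size at least $cq\min\{2^j,\log r\}w_*$.

Apply Lemma~\ref{lem:stars} to the graph formed by the $q$ most popular colors, which has at least $\frac qr\binom n2$ edges. The stars with $|E_i|<D(\delta_i+1)$ account for at most $Dn$ edges. Hence the others account for at least $qn^2/(5r)$ edges, and each of them has $\delta_i\geq D$ and $|E_i|\geq D^2$. Give the center of each such star the load $V(S_i)$ or $E_i$, as appropriate. Since $\sum 1/(2x)=1$ over $x\in\{1,2,4,\dots\}$, there is such an $x$ for which the stars with $\delta_i\in[xD,2xD)$ (respectively, $|E_i|\in[xD^2,2xD^2)$) account for at least $qn^2/(10rx)$ edges. Each accounts for at most $8x^2D^2$. We thus obtain $N_0$ roots with loads of size at least $w_0$, where
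\[
N_0\geq\frac{r}{5qx^3},\qquad w_0=xw_*.
\]

Suppose that after round $i-1$ we have $N_{i-1}\geq2$ roots with loads of size at least $w_{i-1}$. In round $i$, apply Lemma~\ref{lem:stars} to the $b=\lceil q/2^i\rceil$ most popular colors in the complete graph on the roots. These colors have at least $bN_{i-1}^2/(4r)$ edges there. By the same pigeonholing, for some $\Delta\in\{1,2,4,\dots\}$ there are
\[
N_i\geq\frac{bN_{i-1}^2}{32r\Delta^3}
\]
disjoint stars with at least $\Delta$ leaves each. Transferring loads to their centers gives $N_i$ roots with loads of size at least $w_i=(\Delta+1)w_{i-1}$.

Put $y_i=\max\{1,r/(qN_i)\}$ and $z_i=\log y_i+i+7$. Then
\begin{equation}\label{eq:y}
y_0\leq5x^3,\qquad y_i\leq2^{i+5}\Delta^3y_{i-1}^2.
\end{equation}
It follows that $z_0\leq10x$ and $z_i\leq2z_{i-1}+3\log\Delta\leq(\Delta+1)z_{i-1}$. Therefore
\[
w_i\geq\max\{2^i,z_i/10\}\,w_*.
\]
Stop at the first $i\geq0$ for which $i=j$ or $y_i\geq r^{1/100}$. Until then there are at least two roots, so the process is well defined. When it stops, $w_i\geq\min\{2^j,10^{-3}\log r\}w_*$.

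If $N_i\geq q$, we place $q$ of the loads in one component. Otherwise $y_i>r/q^2\geq r^{2/3}$. By \eqref{eq:y}, the last value of $\Delta$ (or $x$, if $i=0$) is then at least $r^{0.21}\geq q\log r$, so a single load is already large enough. In all, we have used at most $q+(q+j)+(q-1)$ colors.
\end{proof}

\section{Bounds for all values of $s$}\label{sec:all}

\subsection{Lower bound on $f(n,r,s)$ for large $s$}

Write $m=r/s^2$. Repeated doubling can gain only a factor of order $\log m$, since $s$ roots must survive. This is too little when $s=r^{1/2-o(1)}$. We recover the missing factor $\log r/\log m$ by choosing the final roots at random and using the rare colors that meet unusually many of them.

\begin{proposition}\label{prop:large}
There is an absolute constant $m_0$ such that if $r$ is sufficiently large, $s\geq r^{1/6}$, $m=r/s^2\geq m_0$, and $n$ is sufficiently large in terms of $r$, then
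\[
f(n,r,7s)\geq c\,\frac{\min\{\sqrt m,\log r\}}{m}\,n.
\]
\end{proposition}

We need two lemmas. The first is a version of the doubling step that preserves a dense properly colored subgraph.

\begin{lemma}\label{lem:double}
Let $H$ be a graph with at most $N$ vertices and at least $pN^2$ edges, properly colored with at most $r$ colors. Let $b\geq2$ be an integer, and suppose that $bN\leq r\leq pN^2$ and $pN\geq20$. Put $N'=2bpN^2/r$. Then $H$ has a matching using at most $b$ colors, and a set $Z$ consisting of one end of each of its edges, such that $|Z|\leq N'$ and $e(H[Z])\geq cpN'^2$.
\end{lemma}
\begin{proof}
We may assume that $e(H)=\lceil pN^2\rceil$. Split the color classes into exactly $2r$ classes, some possibly empty, each with at most $\lceil pN^2/r\rceil\leq 2pN^2/r$ edges. Select $b$ of these uniformly at random and order the selected edges at random. Keep each selected edge that precedes all selected edges adjacent to it. Let $Z$ contain a random end of each kept edge. Then $|Z|\leq N'$.

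At least $pN^2/2$ edges $vv'$ have both ends of degree at least $pN/2$; fix one of them. There are at least $(pN/2-1)(pN/2-3)\geq(pN)^2/8$ pairs of disjoint edges $e\ni v$ and $e'\ni v'$ in different classes. Such a pair is selected with probability at least $b^2/(8r^2)$. Given this, the expected number of other selected edges meeting $e\cup e'$ is at most $4+4Nb/(2r)\leq6$, so with probability at least $1/2$ there are at most $12$. Thus, with conditional probability at least $c$, both edges are kept and their chosen ends are $v$ and $v'$. These events are disjoint for different pairs $(e,e')$. Hence $\Pr(v,v'\in Z)\geq c(bpN/r)^2$, and $\E\, e(H[Z])\geq cpN'^2$.
\end{proof}

The second lemma finds the rare colors. We postpone its proof to the end of this subsection. From now on, $\eta=10^{-3}$.

\begin{lemma}\label{lem:cover}
Let $r$ be sufficiently large, let $\Omega$ be a finite set with uniform probability measure $\nu$, and let $A$ be a set of $L$ \emph{sources}. Suppose that $I$ of the pairs $(v,\gamma)\in A\times[r]$, called \emph{items}, are assigned sets $N(v,\gamma)\subseteq\Omega$ of measure $d$, and that distinct items with a common source or a common color have disjoint sets. Put $\kappa=Id/L$. Let $s\leq L$ and $\lambda\leq\log r$ be positive integers, and assume that
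\[
L,\,1/d\in[r^{1/2-\eta},r^{1/2+\eta}],\qquad \kappa\geq r^{-\eta},\qquad I\geq4r\lambda^{3/2},\qquad (L/s)^\lambda\leq r^\eta.
\]
Then there are a set $P$ of at most $2s$ sources and a set $\Gamma$ of at most $s$ colors such that the sets of the items in $P\times\Gamma$ cover measure at least $c\min\{s\lambda d,\ \kappa/\sqrt\lambda\}$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:large}]
We will choose a small absolute constant $\delta>0$, and then take $m_0$ large.

\emph{Choosing a scale.} Orient each edge away from the end that has the larger degree in its color, breaking ties arbitrarily. The \emph{level} of the resulting arc is this degree divided by $n$. The \emph{density} of a set of arcs is its size divided by $n^2$. If the arcs of level above $d$ have density at least $a$, then some vertex sends at least $an$ of them, and its $s$ colors of largest degree give a component with at least
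\begin{equation}\label{eq:star}
\min\{a,sd\}\,n
\end{equation}
vertices. We may therefore assume that the arcs of level above $1/\sqrt r$ have density less than $1/4$.

For each $x\in\{1,2,4,\dots\}$ with $x\leq\sqrt m$, put
\[
d=\frac{xs}{r},\qquad h=\frac{\sqrt m}{x},\qquad a=\frac{x^{-1/10}+h^{-1/10}}{200},
\]
so that $sd=x/m$ and $1/d=h\sqrt r$. Let class $x$ consist of the arcs of level in $(d,2d]$ if $x\geq2$, and of level at most $2d$ if $x=1$. These classes contain all arcs of level at most $1/\sqrt r$, and the values of $a$ sum to less than $1/5$. So we can fix $x$ such that class $x$ has density at least $a$.

Choose a uniformly random set $A$ of $L=\lfloor1/(16d)\rfloor$ vertices, called sources. Retain an arc $vu$ of class $x$ if $v\in A$ and no other source is joined to $u$ in the color of $vu$. Since $u$ has degree at most $2dn$ in that color, the arc is retained with probability at least $3L/(4n)$. Fix $A$ so that at least $aLn/2$ arcs are retained. Let $N(v,\gamma)$ be the set of heads of the retained arcs from $v$ in color $\gamma$. These sets have size at most $2dn$, and two of them are disjoint if they share a source or a color. If $x\geq2$, each source has at most $1/d$ nonempty sets.

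\emph{Case 1: $x\geq m^\delta$.} Since $a\geq m^{-1/20}/200$, the bound \eqref{eq:star} suffices if $h$ is bounded or if $m\geq r^{\eta/2}$. So assume that $m<r^{\eta/2}$ and that $h$ is large enough that $ah^2\geq544$.

Take as items the pairs with $|N(v,\gamma)|\geq adn/4$, and shrink their sets to size $\lceil adn/4\rceil$. The other pairs account for at most $aLn/4$ arcs. Hence $I\geq aL/(8d)\geq ah^2r/136$ and $\kappa\geq a^2/32$. Also $s\leq L\leq ms$. Thus Lemma~\ref{lem:cover} applies with
\[
\lambda=\left\lfloor\min\left\{(ah^2/544)^{2/3},\ \frac{\eta\log r}{\log m}\right\}\right\rfloor\geq1.
\]
Joining the sources in $P$ by a path, we get a component in at most $3s$ colors with at least $c\min\{ax\lambda/m,\ a^2/\sqrt\lambda\}n$ vertices. This is enough, because
\[
\frac{ax(ah^2)^{2/3}}{m}=\frac{a^{5/3}h^{1/3}}{\sqrt m}\geq\frac{c}{\sqrt m},\qquad
\frac{ax}{\log m}\geq\frac{cm^{0.9\delta}}{\log m}\geq c,\qquad
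\frac{a^2}{\sqrt\lambda}\geq ch^{-1/5-2/3}\geq\frac{c}{\sqrt m}.
\]

\emph{Case 2: $x<m^\delta$.} We first construct loads. Call a source \emph{rich} if it sends at least $an/4$ retained arcs. There are at least $aL/4$ rich sources. Choose a uniformly random set $\Gamma_0$ of $s$ colors. Let the load of a source $v$ consist of those $u$ for which $vu$ is the only retained arc into $u$ with color in $\Gamma_0$. These loads are disjoint.

Fix a rich source $v$, let $Yn$ be the size of its load, and put
\[
\mu=\frac{s}{rn}\sum_\gamma|N(v,\gamma)|\geq\frac{as}{4r},\qquad w=\frac{ad}{16}.
\]
The retained arcs into any vertex have distinct colors, there are at most $L$ of them, and $Ls/r\leq1/2$. Hence $\E Y\geq\mu/2$. Moreover, $\E Y^2\leq\mu^2+2d\mu$ and $\Pr(Y>0)\leq1/x$. Since $w/x\leq\mu/4$, we have $\E[Y\mathbf 1_{Y\geq w}]\geq\mu/4$, and the Cauchy--Schwarz inequality gives
\[
\Pr(Y\geq w)\geq\frac{1}{16(1+2d/\mu)}\geq\frac{a}{144x}.
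\]
Fix $\Gamma_0$ so that some set $A'$ of at least $ca^2L/x$ rich sources have loads of size at least $wn$.

Next choose a random set $B$ of $L$ vertices outside $A$, and give them empty loads. Let $H_0$ be the graph of those retained arcs $vu$ from $A'$ to $B$ for which $u$ is the only vertex of $B$ in the set $N(v,\gamma)$ containing it. This graph is properly colored, and its expected number of edges is at least $c|A'|aL$. We can therefore fix $H_0$ with at most $N_0=2L$ vertices and at least $p_0N_0^2$ edges, where $p_0=ca^3/x\leq1/2$. Every edge of $H_0$ has an end whose load has size at least $wn$.

We now apply Lemma~\ref{lem:double} repeatedly. Given $H_i$ with parameters $N_i$ and $p_i$, take $b_i=\lceil s/2^i\rceil$, transfer loads along the matching to $Z$, and let $H_{i+1}=H_i[Z]$. Its parameters are $N_{i+1}=2b_ip_iN_i^2/r$ and $p_{i+1}=cp_i$. For $i\geq1$, every vertex of $H_i$ has a load of size at least $2^{i-1}wn$. Put $y_i=r/(sN_i)$ and $z_i=\log(y_i/p_i)$. Then $8x\leq y_0\leq9x$ and $y_{i+1}=y_i^2s/(2b_ip_i)\geq y_i$. Also $z_0=O(\log 2x)$ and $z_{i+1}\leq2z_i+i+O(1)$. It follows that
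\[
z_i\leq K2^i\log(2x)
\]
for an absolute constant $K\geq1$. Let $t$ be the largest integer with $K2^t\log(2x)\leq(\log m)/100$. Choosing $\delta=1/(400K)$ ensures that $t\geq1$. For $i\leq t$ we have $y_i/p_i\leq m^{0.01}$, and so
\begin{equation}\label{eq:dense}
p_iN_i\geq sm^{0.99},\qquad p_iN_i^2\geq rm^{0.98}.
\end{equation}
Since also $2\leq b_i\leq s$ and $y_i\geq1$, the hypotheses of Lemma~\ref{lem:double} hold in each of the first $t$ rounds. Including $\Gamma_0$, we have used at most $4s$ colors. Each vertex of $H_t$ now has a load of size at least
\begin{equation}\label{eq:load}
2^{t-1}wn\geq c\,\frac{\log m}{\log(2x)}\cdot\frac{x^{0.9}s}{r}\,n\geq c\,\frac{s\log m}{r}\,n.
\end{equation}

If $m\geq r^{\eta/2}$, we finish by placing $s$ of these loads in one component, which \eqref{eq:dense} allows. Otherwise, add isolated dummy vertices to $H_t$ so that it has exactly $\lceil N_t\rceil$ vertices. Apply Lemma~\ref{lem:cover} with these vertices as both the sources and $\Omega$, with an item $N(v,\gamma)=\{u\}$ whenever $vu$ is an edge of $H_t$ of color $\gamma$, and with
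\[
\lambda=\left\lfloor\min\left\{m^{0.6},\ \frac{\eta\log r}{\log m}\right\}\right\rfloor\geq 1.
\]
The hypotheses follow from \eqref{eq:dense}, as $\kappa\geq p_t\geq m^{-0.01}$ and $s\leq\lceil N_t\rceil\leq ms$. Since $p_tN_t/\sqrt\lambda\geq s\lambda$, at least $cs\lambda$ vertices of $H_t$ are covered. They can be placed in one component with $3s$ further colors. By \eqref{eq:load}, this component has at least $c\lambda(\log m)n/m\geq c\min\{\sqrt m,\log r\}n/m$ vertices.
\end{proof}

It remains to prove Lemma~\ref{lem:cover}. The difficulty is that the colors meeting many chosen sources might all lead to the same small part of $\Omega$. We remove the correlations that could cause this, using the standard ball-growing procedure (see \cite{Aw}).

\begin{proof}[Proof of Lemma~\ref{lem:cover}]
Put $g=\lceil\lambda^{3/2}\rceil\leq r^\eta$. Split the items of each color into \emph{blocks} of exactly $g$ items, discarding fewer than $g$ items per color. There are at least $I/(2g)$ blocks. Write $N(\beta)$ for the union of the sets in a block $\beta$. Each point lies in $N(\beta)$ for at most $L$ blocks, and each source occurs in at most $1/d$ blocks.

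Put $Q=r^{1/2-3\eta}$. Say that a source $v$ \emph{captures} a point $u$ if there are at least $Q$ blocks $\beta$ such that $v$ occurs in $\beta$ and $u\in N(\beta)$. Let $C(v)$ be the set of points captured by $v$. By double counting, each point is captured by at most $Lg/Q\leq r^{5\eta}$ sources, and
\[
\nu(C(v))\leq g/Q\leq r^{-1/2+4\eta}\leq dr^{5\eta}.
\]
Call distinct sources $v,v'$ adjacent if $\nu(C(v)\cap C(v'))\geq dr^{-\eta}$. This graph has maximum degree at most $r^{11\eta}$. Let $C^*(v)$ be the union of the sets $C(v')$ over all $v'$ within distance $4$ of $v$. Then $\nu(C^*(v))\leq r^{-1/4}$. The number of items $(v,\gamma)$ with more than half of their set in $C^*(v)$ is therefore at most $2r^{-1/4}L/d\leq I/(4g)$. Discard every block containing such an item. At least $I/(4g)$ blocks remain.

Fix a remaining block $\beta$, and consider the graph induced on its $g$ sources. Let $B_i$ be the ball of radius $i$ about some vertex of this graph. For some $i\leq2$ we have $|B_{i+1}|\leq g^{1/3}|B_i|$. Declare $B_i$ a \emph{cluster}, delete $B_{i+1}$, and repeat in what is left. The clusters have diameter at most $4$, no two are adjacent, and together they contain at least $g^{2/3}\geq\lambda$ sources. Remove sources from them until exactly $\lambda$ remain.

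The points captured by two different clusters have total measure at most $\lambda^2dr^{-\eta}\leq d/4$. So for each remaining source $v$, the set of its item in $\beta$ contains measure at least $d/4$ of points that lie outside $C^*(v)$ and are captured by at most one cluster. That cluster cannot be the one containing $v$. Keep each cluster independently with probability $1/2$, and let $S_\beta$ be the set of kept sources. Let $Y_\beta$ consist of the points that lie in an item of $\beta$ with source in $S_\beta$ and are captured by no member of $S_\beta$. Then $\E\,\nu(Y_\beta)\geq\lambda d/16$, so we can fix $S_\beta$ with $\nu(Y_\beta)\geq\lambda d/16$.

Now put each source in $P$ independently with probability $\rho=s/L$. For $u\in\Omega$, define
\[
\Psi(u)=\sum_{\beta:\ u\in Y_\beta}\rho^{-|S_\beta|}\mathbf 1_{S_\beta\subseteq P},\qquad \psi(u)=\E\Psi(u)=|\{\beta:u\in Y_\beta\}|\leq L.
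\]
If $u\in Y_\beta$, no member of $S_\beta$ captures $u$. Hence at most $\lambda Q$ blocks $\beta'$ have $u\in Y_{\beta'}$ and $S_\beta\cap S_{\beta'}\neq\emptyset$. Since $\rho^{-\lambda}\leq r^\eta$,
\[
\E\Psi(u)^2\leq\psi(u)(L+\lambda Qr^\eta)\leq2L\psi(u).
\]
Also $\int\psi\,d\nu\geq\frac{I}{4g}\cdot\frac{\lambda d}{16}\geq R$, where $R=\kappa L/(128\sqrt\lambda)$. The random variable
\[
X=\int\left(\frac{\Psi}{2}-\frac{\Psi^2}{8L}\right)d\nu
\]
therefore has $\E X\geq R/4$, and it never exceeds $L/2$. By Chernoff's inequality, $\Pr(|P|>2s)\leq e^{-s/3}$, which is less than $R/(4L)$ because $s\geq Lr^{-\eta}$. So we can fix $P$ with $|P|\leq2s$ and $X\geq R/8$.

Let $W\subseteq\Omega$ satisfy $\nu(W)<R/(16L)$. As $\Psi\leq\Psi^2/(8L)+2L$,
\[
\int_W\Psi\,d\nu<\int\frac{\Psi^2}{8L}\,d\nu+\frac R8\leq\frac12\int\Psi\,d\nu.
\]
Consequently some block with $S_\beta\subseteq P$ has $\nu(Y_\beta\setminus W)\geq\nu(Y_\beta)/2\geq\lambda d/32$. Choosing up to $s$ such blocks greedily, we cover measure at least $\min\{s\lambda d/32,\ R/(16L)\}$. Take $\Gamma$ to be the set of their colors.
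\end{proof}

\subsection{Upper bounds}

Given an $r$-coloring of $K_N$, replace its vertices by nearly equal parts of total size $n\geq N$, and color the edges inside the parts arbitrarily. Each $\Gamma$-component of this blow-up lies in the blow-up of a single $\Gamma$-component of $K_N$.

\begin{lemma}\label{lem:upper}
If $n$ is sufficiently large in terms of $r$, then $f(n,r,s)=O(F(r,s)n)$. If also $s\leq r^{1/6}$, then $M(n,r,s)=O(s^3(\log r)n^2/r^2)$.
\end{lemma}
\begin{proof}
We may assume that $r$ is large and $s\leq\sqrt r$. First let $N=2^k$ be the largest power of two not exceeding $r+1$, and give the edge $uv$ of the complete graph on $\mathbb F_2^k$ the color $u+v$. Any $s$ colors have components of order at most $2^s$, so $f=O(2^sn/r)$. Next let $N=\lfloor\sqrt{2r}\rfloor$ and give all edges different colors. Components now have order at most $s+1$, so $f=O(sn/\sqrt r)$.

Finally, let $N=\lfloor r/(10s)\rfloor$ and color the edges independently and uniformly at random. Put $T=\lceil(s+1)\log r\rceil$. For a fixed set $\Gamma$ of $s$ colors, the expected number of trees on $v$ vertices with all colors in $\Gamma$ is at most
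\[
\binom Nv v^{v-2}(s/r)^{v-1}\leq r(e/10)^v.
\]
So the probability that some such $\Gamma$ has a component of order at least $T$ is at most $r^{s+1}(e/10)^T<1/2$. This gives $f=O(Tn/N)=O(s^2(\log r)n/r)$.

If $s\leq r^{1/6}$, then $Ts\leq r/10$. A $\Gamma$-component with fewer than $T$ vertices and at least $2T$ edges contains a spanning tree and $T$ further edges. The probability that one exists for some $\Gamma$ is at most
\[
r^s\sum_{v\geq1}r(e/10)^v\binom{T^2}{T}(s/r)^T\leq r^{s+1}(eTs/r)^T<1/2.
\]
Hence there is a coloring in which all these components have fewer than $T$ vertices and fewer than $2T$ edges. In its blow-up they have at most $3T\lceil n/N\rceil^2$ edges.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:vertices} and~\ref{thm:edges}]
The upper bounds are given by Lemma~\ref{lem:upper}. For the lower bounds, the estimates $f(n,r,1)\geq n/r$ and $M(n,r,1)\geq\binom n2/r^2$ (see \cite[Corollary~4]{Luo}) allow us to assume that $r$ is large in terms of $\varepsilon$ and that $s\geq3$. Put $t=\log\log r$.

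If $s\leq t+4$, Theorem~\ref{thm:main} with $q=1$ and $j=s-3$ gives $f\geq c2^sn/r$. If $t+4<s\leq8r^{1/6}$, take $j=\lceil t\rceil$ and $q=\min\{\lfloor(s-j)/3\rfloor,\lfloor r^{1/6}\rfloor\}\geq c(s-t)$. We obtain
\[
f(n,r,s)\geq c\,\frac{(s-t)^2\log r}{r}\,n,\qquad M(n,r,s)\geq c\,\frac{(s-t)^3\log r}{r^2}\,n^2.
\]
When $s\geq(1+\varepsilon)t$ we have $s-t\geq\varepsilon s/(1+\varepsilon)$, and these are the required bounds. For smaller $s$, the bound on $f$ is within a factor $O(t^2)$ of $F(r,s)n$. Finally, if $s>8r^{1/6}$, apply Proposition~\ref{prop:large} with $\min\{\lfloor s/7\rfloor,\lfloor\sqrt{r/m_0}\rfloor\}$ in place of $s$ to get $f\geq cF(r,s)n$.
\end{proof}

We do not know the order of $f(n,r,s)$ when $s-\log\log r$ tends to infinity but is $o(\log\log r)$. In this window our lower bound has the factor $(s-\log\log r)^2$, where the random construction has $s^2$.

\subsection{Highly connected subgraphs}

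For large $n$, higher connectivity costs essentially nothing, as was already the case for the bounds in \cite{LMP,ABCK}.

\begin{corollary}\label{cor:conn}
For every $k$, Theorem~\ref{thm:vertices} remains true with ``$k$-connected subgraph using at most $s$ colors'' in place of ``$\Gamma$-component'', provided that $n$ is sufficiently large in terms of $r$ and $k$. The implied constants do not depend on $k$.
\end{corollary}
\begin{proof}
The upper bound is immediate. Suppose that $f(N,r,s)\geq\beta N$ for all large $N$, and fix an $r$-coloring of $K_n$. We find a suitable $k$-connected subgraph on at least $\beta n/2$ vertices.

For each set $\Gamma$ of $s$ colors, modify the graph formed by those colors as follows. If some vertex has positive degree less than $\sqrt n$, delete its edges. Otherwise, if some nontrivial component is not $k$-connected, delete all edges meeting a cutset of fewer than $k$ vertices in it. Repeat for as long as possible. Each step of the second kind splits a component into at least two parts of order at least $\sqrt n-k$, so there are $O(\sqrt n)$ such steps. In all, $O(kn^{3/2})$ edges are deleted, and every nontrivial component that remains is $k$-connected.

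Suppose that for every $\Gamma$ all the remaining components have fewer than $\beta n/2$ vertices. Fix a large $N>2^{r+3}/\beta^2$, and sample $N$ vertices independently and uniformly at random. With probability tending to $1$ as $n\to\infty$, they are distinct and span no edge deleted for any $\Gamma$. For fixed $\Gamma$, Chebyshev's inequality shows that some remaining component receives at least $\beta N$ of them with probability at most $4/(\beta^2N)$. Summing over $\Gamma$, we obtain an $r$-coloring of $K_N$ in which every $\Gamma$-component with $|\Gamma|\leq s$ has fewer than $\beta N$ vertices, a contradiction.
\end{proof}

\end{document}
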